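\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\BR}{\mathit{BR}}
\newcommand{\feq}{f^{\mathrm{EQ}}}

\title{Equilibrium Play From the Minimax Theorem Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brandl and Brandt have shown that, in generic two-player zero-sum games, the supports of Nash equilibria form the only solution concept that satisfies inheritance and rationality.
We give a direct proof whose only prerequisite is the minimax theorem.
It keeps their central step, but needs neither the existence theorem for quasi-strict equilibria nor the finiteness of the equilibrium set of a nondegenerate game.
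We also simplify the proofs of their companion results.
For symmetric games, one determinant computed in the given game replaces the regularity argument and the approximation by nondegenerate games.
For symmetric zero-sum games, one chain of inequalities replaces the parity argument altogether.
\end{abstract}

\section{Introduction}

The minimax theorem tells each player of a zero-sum game how to secure the value \citep{vN28}.
It does not explain why a player who is merely rational should avoid all actions outside the equilibrium support.
\citet{BB26} give an explanation in terms of solution concepts, which mark some actions as plausible in each subgame.
Their rationality condition asks that a player's plausible actions form the support of an undominated strategy.
Their inheritance condition asks that deleting implausible actions never makes a plausible action implausible.
Their main result is that, in a generic zero-sum game, exactly one solution concept meets both conditions, namely the one that returns the equilibrium supports.

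The original proof reaches this result through two lemmas, a theorem, and a corollary about general two-player games.
Along the way, it imports the characterization of undominated strategies by \citet{Pea84}, the existence of quasi-strict equilibria (\citealp{Nor99}; for zero-sum games, \citealp{BKS50}), and the finiteness of the equilibrium set of a nondegenerate game \citep{vS21}.
This note gives a proof of about half a page that imports only the minimax theorem, which is needed even to state the result.
The first of the three imported results becomes one application of the minimax theorem, and the other two are not used.

Section~\ref{sec:zerosum} contains the complete proof, including the uniqueness of equilibria.
The remaining sections treat the other characterizations of Brandl and Brandt under their original hypotheses.
Section~\ref{sec:twoplayer} covers general two-player games, where a short perturbation argument takes the place of Norde's theorem.
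Section~\ref{sec:symmetric} covers symmetric games, which require the longest proof in the original paper.
The difficulty there is to show that equilibrium supports have odd size.
We read this off from a map that is affine near the equilibrium, and we show that it is not needed when the game is zero-sum.
Thus, the minimax theorem suffices for all of the zero-sum characterizations.

All characterizations below are due to Brandl and Brandt, and so are three steps in our proofs: the deletion of one player's implausible actions at a time, the count of supports and best responses, and the interpolation between two beliefs in the symmetric case.
We have not found a shorter substitute for these steps.
For the main result, the simplification therefore lies in the prerequisites and the length of the derivation, and not in a new central idea.
For symmetric games, the gain is larger and comes from different arguments.

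The other ingredients also have precedents.
The link between undominated strategies and beliefs in Lemma~\ref{lem:belief} is due to \citet[Lemma~3]{Pea84} and, for sets of actions, to \citet{Wei20}; its derivation from the minimax theorem is standard.
Proving uniqueness by following the line through two equilibria is a familiar device \citep[see, e.g.,][]{Via08}.
Lemma~\ref{lem:jansen} is due to \citet{Jan81}, who also relates quasi-strictness to payoff perturbations.
Brandl and Brandt derive the parity of supports from the index of \citet{Sha74}, and its zero-sum case goes back to \citet{Kap45}.
Our proof is still an index computation, but it is carried out directly for the projection map of \citet{GPS93}.

\section{The Model}

We work in the model of \citet{BB26}.
A two-player game is given by payoff matrices $A,B\in\mathbb R^{m\times n}$ for the row player and the column player, and it is \emph{zero-sum} if $B=-A$.
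A \emph{subgame} is a pair $(S,T)$ of a nonempty set of rows and a nonempty set of columns.
Inclusions between such pairs are meant componentwise.
We write $\Delta(S)$ for the set of probability vectors whose support lies in $S$, and $\bm 1$ for a vector of ones.
The pure best responses to $q\in\Delta(T)$ and $p\in\Delta(S)$ are
\[
    \BR_S(q)=\argmax_{i\in S}\,(Aq)_i
    \qquad\text{and}\qquad
    \BR_T(p)=\argmax_{j\in T}\,(p^tB)_j .
\]
The pair $(p,q)$ is a \emph{(Nash) equilibrium} of $(S,T)$ if $\supp(p)\subseteq\BR_S(q)$ and $\supp(q)\subseteq\BR_T(p)$, and it is \emph{quasi-strict} if both inclusions are equalities.
The game is \emph{generic} if $|\BR_S(q)|\le|\supp(q)|$ and $|\BR_T(p)|\le|\supp(p)|$ for all subgames $(S,T)$ and all $p\in\Delta(S)$ and $q\in\Delta(T)$.

A strategy $x\in\Delta(S)$ is \emph{dominated} in $(S,T)$ if there is $p\in\Delta(S)$ with $(p^tA)_j>(x^tA)_j$ for all $j\in T$.
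For the column player, the definition is the same with the roles exchanged.
A best response to some strategy of the opponent is clearly undominated.

A \emph{solution concept} $f$ maps each subgame $(S,T)$ to a subgame $f(S,T)\subseteq(S,T)$.
The two conditions are as follows, for all subgames $(S,T)$ and $(S',T')$.
\begin{description}
    \item[Inheritance.] If $f(S,T)\subseteq(S',T')\subseteq(S,T)$, then $f(S,T)\subseteq f(S',T')$.
    \item[Rationality.] $f(S,T)=(\supp(x),\supp(y))$ for some $x\in\Delta(S)$ and $y\in\Delta(T)$ that are undominated in $(S,T)$.
\end{description}
When each subgame has exactly one equilibrium, $\feq$ denotes the solution concept that returns its two supports.

The minimax theorem states that every real matrix $M$ satisfies
\[
    \max_p\min_q\,p^tMq=\min_q\max_p\,p^tMq,
\]
where $p$ and $q$ range over probability vectors.
This number is the \emph{value} of $M$, and the strategies attaining the outer maximum and the outer minimum are \emph{optimal}.
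The equilibria of a zero-sum game are exactly the pairs of optimal strategies.

\section{Zero-Sum Games}\label{sec:zerosum}

We extract all we need from the two conditions in one lemma, which holds for any two-player game.

\begin{lemma}\label{lem:belief}
    Let $f$ satisfy inheritance and rationality, and let $f(S,T)=(P,Q)\subseteq(S',T')\subseteq(S,T)$.
    Then, $P\subseteq\BR_{S'}(q)$ for some $q\in\Delta(T')$, and $Q\subseteq\BR_{T'}(p)$ for some $p\in\Delta(S')$.
\end{lemma}
\begin{proof}
    By inheritance and rationality, $P\subseteq\supp(x)$ for some $x\in\Delta(S')$ that is undominated in $(S',T')$.
    Being undominated means that
    \[
        \max_{p\in\Delta(S')}\ \min_{q\in\Delta(T')}\ (p-x)^tAq\le 0 .
    \]
    The minimax theorem for the matrix $A-\bm 1x^tA$, restricted to $S'\times T'$, gives $q\in\Delta(T')$ with $p^tAq\le x^tAq$ for all $p\in\Delta(S')$.
    Hence, $P\subseteq\supp(x)\subseteq\BR_{S'}(q)$.
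    The second claim follows by exchanging the players.
\end{proof}

\begin{theorem}[\citealp{BB26}]\label{thm:main}
    In a generic zero-sum game, each subgame has exactly one equilibrium, and $\feq$ is the only solution concept that satisfies inheritance and rationality.
\end{theorem}
\begin{proof}
    Let $(p,q)$ be any equilibrium of a subgame $(S,T)$, and let $v$ be the value.
    Genericity gives $|\supp(p)|\le|\BR_S(q)|\le|\supp(q)|\le|\BR_T(p)|\le|\supp(p)|$, so
    \begin{equation}\label{eq:strict}
        \supp(p)=\BR_S(q),\qquad \supp(q)=\BR_T(p),\qquad |\supp(p)|=|\supp(q)|.
    \end{equation}
    Suppose that $p'\neq p$ is optimal as well.
    Then, \eqref{eq:strict} also holds for $(p',q)$, so $p$ and $p'$ have the same support and both earn $v$ against every column in $\supp(q)$.
    Let $r=p+\lambda(p-p')$, where $\lambda$ is the largest number for which $r\ge0$.
    This strategy uses fewer than $|\supp(q)|$ rows and still earns $v$ against every column in $\supp(q)$, which violates genericity in $(S,\supp(q))$.
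    So $p$ is unique, and likewise $q$.

    The pair $(p,q)$ remains an equilibrium, and hence the only one, in each smaller subgame that contains its supports.
    Moreover, $p$ and $q$ are best responses and therefore undominated.
    Thus, $\feq$ satisfies inheritance and rationality.

    Finally, let $f$ satisfy both conditions, and let $f(S,T)=(P,Q)$.
    Lemma~\ref{lem:belief}, applied to $(S,Q)$ and to $(P,T)$, gives $y\in\Delta(Q)$ and $x\in\Delta(P)$ with
    \begin{equation}\label{eq:squeeze}
        \supp(x)\subseteq P\subseteq\BR_S(y)
        \qquad\text{and}\qquad
        \supp(y)\subseteq Q\subseteq\BR_T(x).
    \end{equation}
    So $(x,y)$ is the equilibrium of $(S,T)$, and by \eqref{eq:strict}, $P$ and $Q$ are its supports.
\end{proof}

This completes the proof of the main result; nothing below is needed for it.

\section{Two-Player Games}\label{sec:twoplayer}

The derivation of \eqref{eq:squeeze} did not use zero-sum payoffs, so it also yields the general characterization.

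\begin{theorem}[\citealp{BB26}]\label{thm:selection}
    Suppose that all equilibria of all subgames of a two-player game are quasi-strict.
    A solution concept that satisfies inheritance then satisfies rationality if and only if it returns, in each subgame, the supports of some equilibrium.
\end{theorem}
\begin{proof}
    If rationality holds, \eqref{eq:squeeze} provides an equilibrium $(x,y)$, and quasi-strictness gives $P=\supp(x)$ and $Q=\supp(y)$.
    The converse holds because equilibrium strategies are undominated.
\end{proof}

For games with unique equilibria, Brandl and Brandt verify the hypothesis of Theorem~\ref{thm:selection} using Norde's theorem.
It is enough to know that every finite game has an equilibrium \citep{Nas51}.

\begin{lemma}[\citealp{Jan81}]\label{lem:jansen}
    If $(p,q)$ is the only equilibrium of $(S,T)$, then it is quasi-strict.
\end{lemma}
\begin{proof}
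    Let $i\in S\setminus\supp(p)$.
    Add $\epsilon>0$ to the row player's payoffs in row $i$, and let $(p_\epsilon,q_\epsilon)$ be an equilibrium of the modified game.
    As $\epsilon\to0$, every accumulation point of these pairs is an equilibrium of the original game, so they converge to $(p,q)$.
    Fix $\epsilon$ so small that $\supp(p)\subseteq\supp(p_\epsilon)$ and $\BR_T(p_\epsilon)\subseteq\BR_T(p)$.

    The rows in $\supp(p)$ received no bonus, yet they are best responses to $q_\epsilon$ in the modified game.
    In the original game, we therefore have $\supp(p)\subseteq\BR_S(q_\epsilon)$ and $i\notin\BR_S(q_\epsilon)$.
    The column player's payoffs are unchanged, so $\supp(q_\epsilon)\subseteq\BR_T(p_\epsilon)\subseteq\BR_T(p)$.
    Hence, $(p,q_\epsilon)$ is an equilibrium of the original game.
    It follows that $q_\epsilon=q$ and $i\notin\BR_S(q)$.
    Unused columns are treated in the same way.\footnote{\label{fn:minimax}If $B=-A$, the minimax theorem can replace Nash's theorem here. Charging the bonus to the column player does not affect that player's best responses and makes the modified game zero-sum.}
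\end{proof}

\begin{corollary}[\citealp{BB26}]\label{cor:unique}
    If each subgame of a two-player game has exactly one equilibrium, then $\feq$ is the only solution concept that satisfies inheritance and rationality.
\end{corollary}
\begin{proof}
    The second paragraph of the proof of Theorem~\ref{thm:main} shows that $\feq$ satisfies both conditions.
    By Lemma~\ref{lem:jansen} and Theorem~\ref{thm:selection}, no other solution concept does.
\end{proof}

\section{Symmetric Games}\label{sec:symmetric}

Now let $B=A^t$, so that both players have the same best responses to any strategy.
In this setting, solution concepts are defined, and the two conditions are imposed, only on subgames of the form $(S,S)$, and both players are assigned the same set.
We call such a subgame $S$ and its solution $f(S)\subseteq S$.
If $S$ has exactly one equilibrium, the two strategies in it coincide, because exchanging them yields an equilibrium again.
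Lemma~\ref{lem:belief} remains valid for these subgames, as its proof evaluates $f$ only at the two subgames in its statement.

We use a standard consequence of the Brouwer degree \citep[see][Chapter~1]{Dei85}.
\begin{quote}
    Let $\Phi$ be a continuous map with bounded image from a finite-dimensional real affine space to itself.
    If $\Phi$ has exactly one fixed point and is affine with linear part $D$ near that point, then $\det(I-D)>0$.
\end{quote}
To see this, take the fixed point as the origin.
Since it is isolated, $I-D$ is nonsingular.
The maps $\mathrm{id}-t\Phi$ for $t\in[0,1]$ have no zeros on a large sphere, so $\mathrm{id}-\Phi$ has degree $1$ on the enclosed ball.
Its only zero is the origin, so this degree is also the sign of $\det(I-D)$.

\begin{lemma}\label{lem:odd}
    Suppose that the symmetric subgame $E$ has exactly one equilibrium and that $\BR_E(z)=E$ for some $z\in\Delta(E)$.
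    Then, $\supp(z)=E$ and $|E|$ is odd.
\end{lemma}
\begin{proof}
    The pair $(z,z)$ is the equilibrium of $E$, so $\supp(z)=E$ by Lemma~\ref{lem:jansen}.
    We may assume that $k=|E|\ge2$, and we restrict $A$ to $E\times E$.
    Let $H=\{d\in\mathbb R^E\colon\bm 1^td=0\}$, and let $\pi$ map each point of $\mathbb R^E$ to the nearest point of $\Delta(E)$.
    Recall that $x=\pi(x+u)$ if and only if $x$ maximizes $u^tx$ over $\Delta(E)$.
    Hence, the fixed points of the continuous and bounded map
    \[
        \Phi(x,y)=\bigl(\pi(x+Ay),\,\pi(y+Ax)\bigr)
    \]
    on $(z+H)\times(z+H)$ are the equilibria of $E$, and $(z,z)$ is the only one.

    Let $L\colon H\to H$ be $A$ followed by the orthogonal projection onto $H$.
    Since $z$ has full support, $\pi$ agrees with the orthogonal projection onto $z+H$ at all points whose projection is close to $z$.
    Since $Az$ is a multiple of $\bm 1$, it follows that $\Phi(z+d,z+e)=(z+d+Le,\,z+e+Ld)$ for all small $d,e\in H$.
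    As $\dim H=k-1$, the fact above gives
    \[
        0<\det\begin{pmatrix}0&-L\\-L&0\end{pmatrix}=(-1)^{k-1}(\det L)^2 .
    \]
    So $k$ is odd.
\end{proof}

\begin{theorem}[\citealp{BB26}]\label{thm:symmetric}
    If each symmetric subgame of a symmetric game has exactly one equilibrium, then $\feq$ is the only symmetric solution concept that satisfies inheritance and rationality.
\end{theorem}
\begin{proof}
    As before, $\feq$ satisfies both conditions.
    Let $f$ satisfy them too, and let $P=f(S)$.
    Lemma~\ref{lem:belief} gives $q\in\Delta(P)$ with $\BR_P(q)=P$.
    By Lemma~\ref{lem:odd}, $\supp(q)=P$ and $|P|$ is odd.

    For $i\in S\setminus P$ and $E=P\cup\{i\}$, Lemma~\ref{lem:belief} gives $r\in\Delta(E)$ with $P\subseteq\BR_E(r)$.
    Against each strategy on the segment from $q$ to $r$, the actions in $P$ earn a common payoff.
    Since $|E|$ is even, Lemma~\ref{lem:odd} shows that $i$ never earns exactly this payoff.
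    It earns no more against $r$, so by continuity it earns less against $q$.
    Hence, $(q,q)$ is the equilibrium of $S$, and $f(S)=\supp(q)=\feq(S)$.
\end{proof}

\begin{remark}[Symmetric zero-sum games]
    If $A=-A^t$, Theorem~\ref{thm:symmetric} can be proved without Lemma~\ref{lem:odd}.
    Take $P$, $q$, $i$, $E$, and $r$ as above.
    The actions in $P$ all earn $q^tAq=0$ against $q$.
    If $(Aq)_i>0$, then
    \[
        0=r^tAr\le\max_{j\in E}\,(Ar)_j=q^tAr=-r^tAq=-r_i\,(Aq)_i
    \]
    forces $r_i=0$.
    Then, $(r,r)$ and $(q,q)$ are both equilibria of $P$, so $r=q$.
    This is impossible, because $P\subseteq\BR_E(r)$, whereas $i$ does better than the actions in $P$ against $q$.
    Hence, $\supp(q)\subseteq P\subseteq\BR_S(q)$.
    So $(q,q)$ is the equilibrium of $S$, and Lemma~\ref{lem:jansen} gives $P=\supp(q)$.
    By Footnote~\ref{fn:minimax}, this argument again rests on the minimax theorem alone.
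\end{remark}

\end{document}
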